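\documentclass[11pt, oneside, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\gg}{\mathfrak{g}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\thepart}{\Alph{part}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\mhiggs}{mHiggs}
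\DeclareMathOperator{\mon}{Mon}

\title{Periodic Monopoles, Multiplicative Higgs Bundles and Serre Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elliott and Pestun showed that the holonomy map from framed periodic monopoles to framed multiplicative Higgs bundles on $\mathbb{CP}^1$ respects the holomorphic symplectic forms. We give a shorter proof. When tangent vectors to the Higgs moduli space are written as Dolbeault cocycles, the monopole form becomes the integral along the circle of a total derivative, and the boundary term is the Serre duality pairing. The argument applies to every reductive group, all charges and all underlying bundles. It takes no input from the theory of Poisson Lie groups, and the relation with the Sklyanin bracket is recovered as a corollary.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we give a short proof of the comparison theorem of Elliott and Pestun \cite[Theorem 1.3]{EP}, which is what makes their correspondence between periodic monopoles and multiplicative Higgs bundles a hyperk\"ahler one. Three structures are involved: one from algebraic geometry, one from gauge theory, and one from the theory of Poisson Lie groups. We'll introduce them in that order.

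Throughout, $G$ is a connected complex reductive group, $\kappa$ is a non-degenerate invariant symmetric form on $\gg$, and $C = \mathbb{CP}^1$. We fix a finite set $D = \{z_1, \ldots, z_k\} \subset \CC$, a dominant coweight $\omega^\vee_j$ for each $z_j$, and an element $g_\infty \in G$.

\subsection{Group-Valued Higgs Fields}
The moduli space $\mhiggs^\fr_G(C,D,\omega^\vee)$ parameterizes $G$-bundles $P$ on $C$, trivialized at $\infty$, together with a meromorphic automorphism $g$ that has type $\omega^\vee_j$ at $z_j$ and value $g_\infty$ at $\infty$. On an elliptic curve, Hurtubise and Markman \cite{HM} constructed a symplectic form on the analogous space using Serre duality for the deformation complex; see also Bottacin \cite{Bottacin} for Lie algebra valued fields. In the rational case Elliott and Pestun defined a form $\Omega$ by a sum of contour integrals when $P$ is trivial, and remarked that a construction by Serre duality is available too \cite[Section 4.4]{EP}. We'll take Serre duality as the definition of $\Omega$, for all $P$, and check that it reproduces their formula.

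\subsection{Monopoles and Their Holonomy}
Let $\mon^\fr_G(C \times S^1, D \times \{0\}, \omega^\vee)$ be the moduli space of framed monopoles with a Dirac singularity of charge $\omega_j^\vee$ at each $(z_j,0)$. Integrating the product of two deformations against $\d z$ gives a pairing $\omega_\hol$ on it. Parallel transport around the circle defines a map
\[H \colon \mon^\fr_G(C \times S^1, D \times \{0\}, \omega^\vee) \to \mhiggs^\fr_G(C,D,\omega^\vee).\]
This map goes back to Cherkis and Kapustin \cite{CK}, and it underlies the Kobayashi--Hitchin correspondences of Charbonneau and Hurtubise \cite{CH}, Smith \cite{Smith} and Mochizuki \cite{Mochizuki}. Our subject is the following result of \cite{EP}.

\begin{theorem}[See Theorem \ref{comparison_thm} and Corollary \ref{symplectic_cor}] \label{main_thm}
The pairings $\omega_\hol$ and $\Omega$ are holomorphic symplectic forms, and
\[\omega_\hol = 2\pi i \, H^*\Omega.\]
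\end{theorem}

The factor $2\pi i$ is a normalization, present in \cite[Section 7]{EP} as well. The original proof has two stages. The first shows that $\Omega$ is closed and non-degenerate by realizing the moduli space as a symplectic leaf in an infinite-dimensional Poisson Lie group, which involves finding a Hamiltonian potential for every tangent vector \cite[Sections 4.2--4.4]{EP}. The second assumes that $P$ is trivial, covers $C$ by $k+2$ charts, chooses potentials for the monopole deformations over each chart, and assembles the boundary terms \cite[Section 7]{EP}.

Our proof needs neither the Poisson Lie group nor the cover. We cut $C \times S^1$ along the slice containing the singularities and integrate each deformation in the circle direction only. The comparison is then a single identity, equation (\ref{key_identity}). Non-degeneracy comes from the Higgs side, where it is Serre duality. Antisymmetry and closedness come from the monopole side, where the form has constant coefficients.

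\begin{remark}
The methods have well-known precedents for flat connections on a surface. Deducing closedness from a constant form on the space of connections is the argument of Atiyah and Bott \cite{AB} and Goldman \cite{Goldman}, and cutting open a surface in order to express that form through holonomies is used by Alekseev, Malkin and Meinrenken \cite{AMM}. To treat monopoles that are only asymptotic to the Dirac model we'll also use Kronheimer's lift along the Hopf map \cite{Kronheimer}.
\end{remark}

\subsection{The Sklyanin Bracket}
With Theorem \ref{main_thm} in hand, the link with Poisson Lie groups costs one more residue. We recover \cite[Theorem 1.4]{EP}, which extended work of Shapiro \cite{Shapiro} in type $A$.

\begin{theorem}[See Corollary \ref{sklyanin_cor}]
On the locus where $P$ is trivial, the Poisson bracket inverse to $\Omega$ is the rational Sklyanin bracket.
\end{theorem}

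For physical derivations of this bracket on the scattering data of singular monopoles, see Bullimore, Dimofte and Gaiotto \cite[Appendix A.4]{BDG} and Costello, Gaiotto and Yagi \cite{CGY}.

\subsection{Outline of the Paper}
Part \ref{partA} describes the two pairings: $\Omega$ in Section \ref{higgs_section}, and $\omega_\hol$ in Section \ref{monopole_section}. Part \ref{partB} compares them. We prove Theorem \ref{main_thm} in Section \ref{comparison_section}, and in Section \ref{poisson_section} we deduce the statements about the Sklyanin bracket and about Hamiltonian reduction. We use the definitions of \cite{EP}, but none of its results. Its theorems on twistor rotation and quantization are outside our scope.

\part{The Two Pairings} \label{partA}

\section{A Pairing on Multiplicative Higgs Bundles} \label{higgs_section}

\subsection{Dolbeault Cocycles}
We'll start by fixing the objects and a convenient model for their deformations.

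\begin{definition}
A \emph{framed multiplicative Higgs bundle} consists of a holomorphic $G$-bundle $P$ on $C$, a trivialization of $P_\infty$, and a holomorphic automorphism $g$ of $P$ over $C \setminus D$, such that $g(\infty) = g_\infty$ and
\begin{equation} \label{local_form}
g(z) = l(z)\,(z-z_j)^{\omega_j^\vee}\, r(z)
\end{equation}
in a local trivialization near $z_j$, for some holomorphic $G$-valued functions $l$ and $r$. In a holomorphic family, $l$ and $r$ are required to exist locally as holomorphic functions of the parameters.\footnote{Allowing formal power series in $z - z_j$ gives the same notion: replace $r$ by a holomorphic map with the same jet to high order, and solve for $l$.}
\end{definition}

Write $E = \gg_P$ for the adjoint bundle and $\theta = \Ad_g$. Thus $\theta$ is a meromorphic automorphism of $E$ preserving $\kappa$. Inside the sheaf of meromorphic sections of $E$ we can form the vector bundles $E + \theta E$ and $E \cap \theta^{-1}E$. Both agree with $E$ away from $D$.

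A first order deformation of $(P,g)$ changes the $\dbar$-operator by a smooth $E$-valued $(0,1)$-form $\alpha$, and changes $g$ by $\delta g = Xg$. Preserving (\ref{local_form}) means that $X$ is a smooth section of $E + \theta E$. The remaining conditions linearize to
\begin{equation} \label{cocycle}
\dbar X = (\theta - 1)\alpha, \qquad X(\infty) = 0.
\end{equation}
We call such a pair $(\alpha, X)$ a \emph{cocycle}. Gauge transformations give the \emph{coboundaries} $(\dbar c, (\theta-1)c)$, where $c$ is a smooth section of $E$ with $c(\infty) = 0$. Smooth functions vanishing at $\infty$, followed by smooth $(0,1)$-forms, give a fine resolution of $\OO(-\infty)$. So the tangent space, which consists of cocycles modulo coboundaries, is $\HH^1(C;\FF)$ for the complex
\[\FF = \big(E \xrightarrow{\ \theta - 1\ } E + \theta E\big) \otimes \OO(-\infty)\]
in degrees $0$ and $1$. This is the framed version of the complex in \cite{HM}.

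\subsection{Serre Duality}
Call a cocycle \emph{regular} if $\theta\alpha$ and $X$ are smooth with values in $E$. The regular cocycles are exactly the cocycles for the subcomplex
\[\FF' = \big(E \cap \theta^{-1}E \xrightarrow{\ \theta - 1\ } E\big) \otimes \OO(-\infty).\]

Since $\d z$ has a double pole at $\infty$, its product with a smooth $(0,1)$-form vanishing there is integrable. Moreover, if $c$ and $c'$ are smooth sections of bundles that are dual under $\kappa$, then
\begin{equation} \label{stokes}
\int_C \dbar \kappa(c,c') \wedge \d z = 0 \qquad \text{whenever } c(\infty) = c'(\infty) = 0,
\end{equation}
because the boundary term on the circle $|z| = R$ is $O(1/R)$.

\begin{prop} \label{serre_prop}
Every class in $\HH^1(C;\FF)$ has a regular representative. The formula
\begin{equation} \label{Omega}
\Omega\big((\alpha,X),(\alpha',X')\big) = \frac 1{2\pi i} \int_C \big(\kappa(X,\alpha') - \kappa(\theta\alpha, X')\big) \wedge \d z,
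\end{equation}
in which the first cocycle is regular and the second is arbitrary, defines a non-degenerate bilinear form on $\HH^1(C;\FF)$.
\end{prop}

\begin{proof}
The quotient $\FF/\FF'$ is the map $E/(E \cap \theta^{-1}E) \to (E + \theta E)/E$ induced by $\theta$. This is an isomorphism, so $\HH^1(C;\FF') = \HH^1(C;\FF)$.

Both $E$ and $\theta E$ are self-dual under $\kappa$, so the dual of $E + \theta E$ is $E \cap \theta E$. Hence $(x,y) \mapsto \kappa(\theta x, y)$ is a perfect pairing of $E \cap \theta^{-1}E$ with $E + \theta E$. We also have
\begin{equation} \label{adjoint}
\kappa(\theta x, (\theta-1)y) = -\kappa((\theta-1)x, y),
\end{equation}
and $\d z$ identifies $\OO(-2\infty)$ with $K_C$. Therefore $\FF'$ is the Serre dual complex of $\FF$.

By (\ref{cocycle}) and (\ref{adjoint}), the bracket in (\ref{Omega}) equals $\dbar\kappa(X,c)$ if the second cocycle is the coboundary of $c$. It equals $-\dbar\kappa(\theta c, X')$ if the first is the coboundary of a section $c$ of $E \cap \theta^{-1}E$. By (\ref{stokes}) the formula descends to $\HH^1(C;\FF') \times \HH^1(C;\FF)$. It is the Serre pairing of these two groups, which is perfect by Serre duality for each term of $\FF$ and the five lemma.
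\end{proof}

\subsection{The Residue Formula}
Let us check that $\Omega$ is the form considered in \cite{EP}. Suppose $P$ is trivial, and trivialize it using the framing. Then $E(-\infty)$ has no cohomology, so each tangent vector has a unique representative $(0,X)$, where $X$ is a rational $\gg$-valued function. Near $z_j$ write $X = X_j^L + \theta X_j^R$ with $X_j^L$ and $X_j^R$ holomorphic.

\begin{lemma} \label{residue_lemma}
If $P$ is trivial then
\[\Omega(X,X') = -\sum_{j=1}^k \res_{z_j} \kappa(\theta X_j^R, X')\, \d z = \sum_{j=1}^k \res_{z_j} \kappa(X_j^L, X')\, \d z.\]
\end{lemma}

\begin{proof}
Choose a smooth compactly supported $c \colon \CC \to \gg$ equal to $X_j^R$ near each $z_j$. Then $(-\dbar c, X - (\theta-1)c)$ is a regular representative of $X$, so $2\pi i\, \Omega(X,X')$ is the integral of $\d(\kappa(\theta c, X')\,\d z)$ over the complement of small disks around $D$. Stokes' theorem gives the first equality. The second is the residue theorem for $\kappa(X,X')\,\d z$, which is regular at $\infty$.
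\end{proof}

\begin{remark}
The form in \cite[Section 4.4]{EP} is the sum, over small circles around the points of $D \cup \{\infty\}$, of
\[\frac 1{2\pi i}\oint \big(\kappa(X_j^L, X_0^{\prime L}) - \kappa(X_j^R, X_0^{\prime R})\big)\, \d z.\]
Here $X' = X_0^{\prime L} + \theta X_0^{\prime R}$ is a holomorphic splitting outside the circles, and the splitting of $X$ near $\infty$ vanishes at $\infty$. The bracket equals $\kappa(X, X_0^{\prime L}) - \kappa(\theta X_j^R, X')$. The first term contributes zero in total by Cauchy's theorem, and the second has no residue at $\infty$. By Lemma \ref{residue_lemma} the sum is $\Omega(X,X')$.
\end{remark}

\section{A Pairing on Periodic Monopoles} \label{monopole_section}

\subsection{Monopoles and Their Deformations}
Put $S^1 = \RR/\ZZ$, with coordinate $t$; the length of the circle only affects the notation. Let $M = (C \times S^1) \setminus (D \times \{0\})$. A connection $A$ and a Higgs field $\Phi$ on $M$, for the compact form of $G$, determine the operator
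\[\nabla = \dbar_A + \d t\,(\partial_t + A_t - i\Phi)\]
on the complexified bundle. It acts on forms in $\d \bar z$ and $\d t$, or equivalently on forms modulo $\d z$. The complex part of the Bogomolny equation says that $\nabla^2 = 0$.

\begin{definition}
A \emph{framed monopole} is a solution of $\nabla^2 = 0$ on $M$ with the following boundary conditions.
\begin{enumerate}
\item The bundle is trivialized along $\{\infty\} \times S^1$, and $\nabla$ restricts to a fixed connection on this circle with holonomy $g_\infty$.
\item At $(z_j,0)$ there is a Dirac singularity of charge $\omega_j^\vee$.
\end{enumerate}
\end{definition}

Fixing the connection in (1), rather than just its holonomy, only normalizes the trivialization. In \cite[Section 6.1]{EP} condition (2) is stated as an equality with the Dirac monopole near the singular point. We'll also allow the weaker asymptotic condition recalled in Section \ref{dirac_section}.

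\begin{remark}
As in \cite[Section 6.2]{EP}, we regard $\mon_G^\fr$ as a quotient of the solutions of the complex equation by complex gauge transformations that are trivial at $\infty$, and we regard the polystable loci of both moduli spaces as complex manifolds. Our arguments concern individual deformations and arbitrary families, so they use neither stability nor the real Bogomolny equation. In particular they apply to solutions of the full equation.
\end{remark}

\begin{definition}
A \emph{deformation} of $\nabla$ is a smooth square integrable form $a = \alpha + \beta\, \d t$ on $M$, valued in the complex adjoint bundle, such that $\nabla a = 0$ and $\beta$ vanishes on $\{\infty\} \times S^1$. Here $\alpha$ has type $(0,1)$ along $C$. We pair two deformations by
\begin{equation} \label{omega_hol}
\omega_\hol(a,a') = \int_0^1 \d t \int_C \big(\kappa(\alpha,\beta') - \kappa(\beta,\alpha')\big) \wedge \d z.
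\end{equation}
\end{definition}

This is the pairing of \cite[Section 6.2]{EP}; for a suitable orientation it is $\int_M \kappa(a \wedge a') \wedge \d z$. It converges absolutely, by the Cauchy--Schwarz inequality at the singular points and by the vanishing of $\beta$ and $\beta'$ at $\infty$. Note that a deformation has \emph{compact support} in $M$ exactly when it vanishes near the singular points. This is automatic if (2) is read as an equality.

\subsection{Cutting Along the Singular Slice} \label{cut_section}
Let $P$ be the holomorphic bundle on the slice $t = 1/2$. Since $\nabla^2 = 0$, parallel transport in $t$ identifies our bundle over $C \times (0,1)$ with the pullback of $P$, and identifies $\nabla$ with $\dbar + \d t\, \partial_t$. Over $C \setminus D$ this identification extends to the ends $t=0$ and $t=1$. They are glued by a holomorphic automorphism $g$ of $P$, so that a section $\sigma$ over $M$ satisfies $\sigma_0 = g\sigma_1$. By definition $H(\nabla) = (P,g)$.

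The gluing map of the Dirac monopole is $(z-z_j)^{\omega_j^\vee}$, and that of a general Dirac singularity has the form (\ref{local_form}); see \cite[Sections 2.2 and 3.1]{CH} and \cite{Smith}. Conversely, gluing the ends of $P \times [0,1]$ by any multiplicative Higgs field $g$ produces a framed monopole, because $l$ and $r$ can be absorbed into local frames on the two sides of the cut. Cutting and gluing are inverse operations on isomorphism classes.

In these terms a deformation is a pair of paths $\alpha_t$, $\beta_t$ of $E$-valued forms on $C$, and it satisfies
\begin{equation} \label{path_equations}
\partial_t \alpha = \dbar\beta, \qquad \alpha_0 = \theta\alpha_1.
\end{equation}
To first order it changes the parallel transport from $t$ to $t'$ by the factor $1 - \int_t^{t'}\beta$. Going once around the circle from $t = 1/2$, we find that $\d H(a)$ is represented by
\begin{equation} \label{dH}
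\Big(\alpha_{1/2},\ -\int_0^{1/2}\beta\,\d t - \theta\int_{1/2}^1 \beta\,\d t\Big).
\end{equation}

\begin{lemma} \label{derivative_lemma}
Let $a$ have compact support, and set $b_t = -\int_t^1 \beta$. Then $\alpha_t = \alpha_1 + \dbar b_t$, and $(\alpha_1, b_0)$ is a regular cocycle representing $\d H(a)$.
\end{lemma}

\begin{proof}
The forms $\alpha$, $\beta$ and $b$ are smooth on all of $C \times [0,1]$. The first claim follows by integrating (\ref{path_equations}). Thus (\ref{dH}) equals $(\alpha_1 + \dbar b_{1/2},\ b_0 + (\theta-1)b_{1/2})$, which is $(\alpha_1,b_0)$ plus a coboundary. Finally $\theta\alpha_1 = \alpha_0$ and $b_0$ are smooth.
\end{proof}

\subsection{Asymptotic Dirac Singularities} \label{dirac_section}
This subsection is needed only for the asymptotic reading of condition (2). We'll show that it leads to no new boundary terms.

Consider the Hopf map $p(w_1,w_2) = (z_j + 2w_1w_2,\ |w_1|^2 - |w_2|^2)$ on a small ball $B \subset \CC^2$. It is the quotient by a circle action. For a form $f$ in $\d\bar z$ and $\d t$, let $\widehat f$ be the antiholomorphic part of $p^*f$. Since $z \circ p$ is holomorphic, the pullback of the adjoint bundle to $B \setminus \{0\}$ has a holomorphic structure with $\dbar \widehat f = \widehat{\nabla f}$. For the flat metric, Kronheimer \cite{Kronheimer} lifts a monopole to an instanton on $B \setminus \{0\}$ with this holomorphic structure, and the singularity is of \emph{Dirac type} if the instanton extends over the origin; see \cite[Sections 2.2, 3.2 and 3.3]{MY}. All we use is that the holomorphic bundle extends over the origin, with its hermitian metric bounded above and below.

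\begin{lemma} \label{support_lemma}
Every deformation can be written as $a = a^\circ + \nabla c$, where $a^\circ$ has compact support, $c$ is a smooth section supported close to the singular points, and $\omega_\hol(\nabla c, a') = 0$ for every deformation $a'$. Moreover $\d H(a) = \d H(a^\circ)$.
\end{lemma}

\begin{proof}
We can treat the singular points one at a time. For one-forms, $|\widehat a|$ is comparable to $|w|\,|a|$, while $p$ pushes Lebesgue measure forward to a constant multiple of $|w|^{-2}$ times Lebesgue measure. So the $L^2$ norms of $a$ and $\widehat a$ are comparable.

Let $\eta_\eps = \eta(|w|/\eps)$, where $\eta$ is smooth, zero on $[0,1]$ and one on $[2,\infty)$. On $B$ the norm $\|\d\eta_\eps\|_{L^4}$ is independent of $\eps$, and $\|\d\eta_\eps\|_{L^2} \to 0$. Hence $\dbar(\eta_\eps \widehat a) = \dbar\eta_\eps \wedge \widehat a$ tends to zero in $L^1$, and $\dbar\widehat a = 0$ as a distribution on all of $B$. By H\"ormander's theorem \cite{Hormander}, a $\dbar$-closed $L^2$ form of type $(0,1)$ on a ball has an $L^2$ primitive. Apply this in a holomorphic frame, and average the primitive over the circle action. By elliptic regularity the result is smooth away from the origin and lies in $W^{1,2}_{\mathrm{loc}} \subset L^4_{\mathrm{loc}}$. After multiplication by a radial cutoff it descends to a section $c$ with $\nabla c = a$ near the singular point.

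Stokes' theorem gives $\omega_\hol(\nabla(\eta_\eps c), a') = 0$, since $\eta_\eps c$ is supported away from the singular points and from $\infty$. Also $\nabla(\eta_\eps c) \to \nabla c$ in $L^2$, because
\[\|\widehat c\ \dbar\eta_\eps\|_{L^2} \le \|\widehat c\,\|_{L^4(|w| \le 2\eps)}\, \|\d\eta_\eps\|_{L^4} \to 0.\]
So $\omega_\hol(\nabla c, a') = 0$. Lastly, $c_0 = \theta c_1$, so (\ref{dH}) sends $\nabla c$ to $(\dbar c_{1/2}, (\theta-1)c_{1/2})$, and $c_{1/2} = 0$.
\end{proof}

\part{The Comparison} \label{partB}

\section{Equality of the Symplectic Forms} \label{comparison_section}
We can now compare the two pairings.

\begin{theorem} \label{comparison_thm}
For any two deformations $a$ and $a'$ of a framed monopole,
\[\omega_\hol(a,a') = 2\pi i\, \Omega(\d H(a), \d H(a')).\]
\end{theorem}

\begin{proof}
By Lemma \ref{support_lemma} and the antisymmetry of $\omega_\hol$, we may assume that $a$ and $a'$ have compact support. Define $b$ and $b'$ as in Lemma \ref{derivative_lemma}. The relations $\partial_t b = \beta$, $\partial_t b' = \beta'$, $\partial_t\alpha = \dbar\beta$ and $\alpha' = \alpha_1' + \dbar b'$ give
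\begin{equation} \label{key_identity}
\kappa(\alpha,\beta') - \kappa(\beta,\alpha') = \partial_t\big(\kappa(\alpha,b') - \kappa(b,\alpha_1')\big) - \dbar\kappa(\beta,b').
\end{equation}
Wedge with $\d z$ and integrate over $C \times [0,1]$. The last term contributes nothing, by (\ref{stokes}). Since $b_1 = b_1' = 0$ and $\alpha_0 = \theta\alpha_1$, we are left with
\[\omega_\hol(a,a') = \int_C \big(\kappa(b_0,\alpha_1') - \kappa(\theta\alpha_1, b_0')\big) \wedge \d z.\]
This is $2\pi i$ times the pairing (\ref{Omega}) of $(\alpha_1,b_0)$ and $(\alpha_1',b_0')$, which are regular representatives of $\d H(a)$ and $\d H(a')$.
\end{proof}

The theorem lets us transfer closedness from the space of fields to the Higgs moduli space.

\begin{prop} \label{closed_prop}
On the base of any holomorphic family $(P_s,g_s)$ of framed multiplicative Higgs bundles over a complex manifold, $\Omega$ defines a closed holomorphic two-form.
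\end{prop}

\begin{proof}
We work near $s=0$, write $(P,g) = (P_0,g_0)$, and lift the family to a family of monopoles. Conjugating (\ref{local_form}) by $r$ gives holomorphic trivializations of $P_s$ near each $z_j$ in which $r = 1$. Choose smooth isomorphisms $P_s \cong P$, depending smoothly on $s$ and starting from the identity, that match these trivializations and the framings. We obtain operators $\dbar_s$ on $P$ which equal $\dbar$ near $D$. The singular factors cancel in $g_sg^{-1}$, so for small $s$ we have $g_s = e^{Y_s}g$, where $Y_s$ is a smooth section of $E$ that is holomorphic near $D$ and zero at $\infty$, and $Y_0 = 0$.

Take a smooth function $\chi(t)$ equal to $1$ near $t=0$ and to $0$ for $t \ge 1/2$. On $P \times [0,1]$ set
\[\nabla_s = e^{-\chi Y_s} \circ (\dbar_s + \d t\,\partial_t) \circ e^{\chi Y_s}.\]
Near $t = 1$ this is $\dbar_s + \d t\,\partial_t$. Near $t=0$ it is the conjugate of the same operator by $g$, because $g_s$ commutes with $\dbar_s$. So all the $\nabla_s$ are monopoles on the one bundle over $M$ glued by $g$, and $H(\nabla_s) = (P_s, e^{Y_s}g) = (P_s,g_s)$. The forms $N_s = \nabla_s - \nabla_0$ vanish on a fixed neighborhood of the singular points, and their $\d t$ components vanish at $\infty$.

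In real coordinates $s_m$ on the base, Theorem \ref{comparison_thm} now reads
\[2\pi i\,\Omega(\partial_m,\partial_n) = \omega_\hol(\partial_m N, \partial_n N).\]
The expression (\ref{omega_hol}) is antisymmetric and does not involve $\nabla$, so the right-hand side is the exterior derivative of the one-form $\frac 12\, \omega_\hol(N, \d N)$. Hence $\Omega$ is antisymmetric and closed. It is complex bilinear, and a closed $(2,0)$-form is holomorphic.
\end{proof}

\begin{corollary} \label{symplectic_cor}
The forms $\omega_\hol$ and $2\pi i\,\Omega$ are holomorphic symplectic, and $H$ identifies them.
\end{corollary}

\begin{proof}
Propositions \ref{serre_prop} and \ref{closed_prop} show that $\Omega$ is symplectic. We saw in Section \ref{cut_section} that $H$ is bijective, so by Theorem \ref{comparison_thm} it remains to see that $\d H$ is an isomorphism modulo gauge transformations. It is surjective because families lift. If $a$ has compact support and $\d H(a) = 0$, then $(\alpha_1,b_0) = (\dbar c, (\theta-1)c)$ for some $c$ vanishing at $\infty$. The path $c + b_t$ runs from $\theta c$ to $c$, so it is a section over $M$, and $a = \nabla(c + b)$ is pure gauge. Lemma \ref{support_lemma} reduces the general case to this one.
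\end{proof}

\begin{remark}
The same results hold for singularities at arbitrary points $(z_j,t_j)$. Choose a smooth real function $\tau$ on $C$ that equals $t_j$ near $z_j$ and vanishes near $\infty$. The diffeomorphism $(z,t) \mapsto (z, t - \tau(z))$ moves the singularities onto one slice. It fixes $z$, so it respects forms modulo $\d z$, parallel transport along the circles, and the integral $\int_M \kappa(a \wedge a') \wedge \d z$.
\end{remark}

\section{Poisson Brackets and Reduction} \label{poisson_section}
We'll finish with two consequences. Our conventions are that the Hamiltonian vector field $V_f$ satisfies $\Omega(V_f,-) = -\d f$, and that $\{f,h\} = \d f(V_h)$.

\subsection{Brackets of Evaluation Functions}
Restrict to the open locus where $P$ is trivial. A regular function $\phi$ on $G$ and a point $u \in \CC \setminus D$ give a function $\phi_u(g) = \phi(g(u))$. Its left and right gradients $\phi_u^L, \phi_u^R \in \gg$ are determined by $\d\phi_u(X) = \kappa(\phi_u^L, X(u))$ and $\phi_u^L = \theta(u)\phi_u^R$.

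\begin{corollary} \label{sklyanin_cor}
The Hamiltonian vector fields of the functions $\phi_u$ span every tangent space, and for $u \ne v$
\[\{\phi_u,\psi_v\} = \frac{\kappa(\phi_u^L,\psi_v^L) - \kappa(\phi_u^R,\psi_v^R)}{u-v}.\]
\end{corollary}

\begin{proof}
The function $V(z) = (\psi_v^L - \theta(z)\psi_v^R)/(z-v)$ is regular at $v$, vanishes at $\infty$, and is a section of $E + \theta E$. So it is a tangent vector, and we may take $V_j^L = \psi_v^L/(z-v)$. By Lemma \ref{residue_lemma} and the residue theorem,
\[\Omega(V,X) = \sum_{j=1}^k \res_{z_j} \frac{\kappa(\psi_v^L, X(z))}{z-v}\,\d z = -\kappa(\psi_v^L, X(v)) = -\d\psi_v(X).\]
Thus $V = V_{\psi_v}$, and $\d\phi_u(V) = \kappa(\phi_u^L, V(u))$ is the stated bracket. A tangent vector killed by every $\d\phi_u$ vanishes at every $u$, so these covectors span the cotangent space. By non-degeneracy their Hamiltonian vector fields span the tangent space.
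\end{proof}

The right-hand side is the Sklyanin bracket for the rational $r$-matrix $\kappa^{-1}/(u-v)$. So when $g_\infty = 1$, Taylor expansion at $\infty$ is an injective Poisson map to $G_1[[z^{-1}]]$, and the tangent spaces of its image are spanned by Hamiltonian vector fields. This is the description as a symplectic leaf given in \cite[Section 4.4]{EP}.

\subsection{The Reduced Moduli Spaces}
Let $T \subset G$ be a torus commuting with $g_\infty$. It acts on both moduli spaces by changing the framing. In a holomorphic trivialization of $P$ near $\infty$ that extends the framing, write $g = \exp(g_1/z + O(z^{-2}))\,g_\infty$, and set $\mu_Y = \kappa(Y,g_1)$ for $Y \in \mathfrak t$. Another such trivialization changes $g_1$ by an element of $(1 - \Ad_{g_\infty})\gg$, so $\mu_Y$ is well-defined. It is also $T$-invariant.

\begin{corollary}
The maps $\mu$ and $2\pi i\, \mu \circ H$ are moment maps for the two $T$-actions, and $H$ induces an isomorphism between the Hamiltonian reductions at corresponding levels.
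\end{corollary}

\begin{proof}
The vector field generated by $Y$ is represented by the cocycle $(\dbar c, (\theta-1)c)$, where $c$ is a smooth section of $E$ equal to $Y$ near $\infty$. Represent another tangent vector by a regular cocycle $(\alpha,X)$. Subtracting a coboundary supported near $\infty$, we may assume $\alpha = 0$ near $\infty$, so that $X = \delta g_1/z + O(z^{-2})$. The calculation in Proposition \ref{serre_prop} gives, for large $R$,
\[\Omega\big((\alpha,X),(\dbar c,(\theta-1)c)\big) = \frac 1{2\pi i}\oint_{|z| = R}\kappa(X,Y)\,\d z = \kappa(Y,\delta g_1).\]
So $\mu$ is a moment map. The rest follows from Corollary \ref{symplectic_cor}, since $H$ is $T$-equivariant.
\end{proof}

\begin{remark}
For regular semisimple $g_\infty$, Elliott and Pestun describe the reduced monopole space as a hyperk\"ahler quotient with holomorphic symplectic form $\omega_\hol$ \cite[Section 6.2]{EP}. We don't revisit the construction of that metric. The corollary says that, when it is transported by $H$ to the reduced space of multiplicative Higgs bundles, its holomorphic symplectic form is the reduction of $2\pi i\,\Omega$.
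\end{remark}

\begin{thebibliography}{AMM98}

\bibitem[AB83]{AB} M.~F. Atiyah and R.~Bott. The Yang--Mills equations over Riemann surfaces. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 308:523--615, 1983.

\bibitem[AMM98]{AMM} A.~Alekseev, A.~Malkin, and E.~Meinrenken. Lie group valued moment maps. \emph{J. Differential Geom.}, 48:445--495, 1998.

\bibitem[BDG17]{BDG} M.~Bullimore, T.~Dimofte, and D.~Gaiotto. The Coulomb branch of 3d $\mathcal N=4$ theories. \emph{Comm. Math. Phys.}, 354, 2017. arXiv:1503.04817.

\bibitem[Bot95]{Bottacin} F.~Bottacin. Symplectic geometry on moduli spaces of stable pairs. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 28:391--433, 1995.

\bibitem[CGY21]{CGY} K.~Costello, D.~Gaiotto, and J.~Yagi. Q-operators are 't Hooft lines. arXiv:2103.01835, 2021.

\bibitem[CH11]{CH} B.~Charbonneau and J.~Hurtubise. Singular Hermitian--Einstein monopoles on the product of a circle and a Riemann surface. \emph{Int. Math. Res. Not.}, 2011. arXiv:0812.0221.

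\bibitem[CK01]{CK} S.~Cherkis and A.~Kapustin. Nahm transform for periodic monopoles and $\mathcal N=2$ super Yang--Mills theory. \emph{Comm. Math. Phys.}, 218:333--371, 2001.

\bibitem[EP19]{EP} C.~Elliott and V.~Pestun. Multiplicative Hitchin systems and supersymmetric gauge theory. \emph{Selecta Math. (N.S.)}, 25, 2019. arXiv:1812.05516.

\bibitem[Gol84]{Goldman} W.~M. Goldman. The symplectic nature of fundamental groups of surfaces. \emph{Adv. Math.}, 54:200--225, 1984.

\bibitem[HM02]{HM} J.~C. Hurtubise and E.~Markman. Elliptic Sklyanin integrable systems for arbitrary reductive groups. \emph{Adv. Theor. Math. Phys.}, 6:873--978, 2002. arXiv:math/0203031.

\bibitem[H\"or65]{Hormander} L.~H\"ormander. $L^2$ estimates and existence theorems for the $\bar\partial$ operator. \emph{Acta Math.}, 113:89--152, 1965.

\bibitem[Kro85]{Kronheimer} P.~B. Kronheimer. \emph{Monopoles and Taub-NUT metrics}. M.Sc. thesis, Oxford, 1985.

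\bibitem[Moc22]{Mochizuki} T.~Mochizuki. \emph{Periodic Monopoles and Difference Modules}. Lecture Notes in Mathematics 2300. Springer, 2022.

\bibitem[MY17]{MY} T.~Mochizuki and M.~Yoshino. Some characterizations of Dirac type singularity of monopoles. \emph{Comm. Math. Phys.}, 356, 2017. arXiv:1702.06268.

\bibitem[Sha16]{Shapiro} A.~Shapiro. Poisson geometry of monic matrix polynomials. \emph{Int. Math. Res. Not.}, 2016.

\bibitem[Smi16]{Smith} B.~H. Smith. Singular $G$-monopoles on $S^1 \times \Sigma$. \emph{Canad. J. Math.}, 68, 2016. arXiv:1501.03337.

\end{thebibliography}

\end{document}
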